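# Ground states of the spin boson model: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide, for every bath and every coupling constant, whether the spin boson Hamiltonian has a ground state. The ground state disappears at the threshold where the magnetic susceptibility diverges and the spin localizes. One explicit test on the bath decides whether this threshold is finite. A second decides whether a ground state exists at the threshold itself. For Ohmic and sub-Ohmic baths it does not. For some more singular baths it does, although the susceptibility is infinite.

## 1. Introduction

Let $\omega:\mathbb R^d\to[0,\infty)$ be measurable and positive almost everywhere. Let $f\neq0$ satisfy $f,\ \omega^{-1/2}f\in L^2(\mathbb R^d)$. We assume nothing else. On $\mathbb C^2\otimes\mathcal F(L^2(\mathbb R^d))$ consider
$$H_\lambda=\sigma_z+\mathrm d\Gamma(\omega)+\lambda\,\sigma_x\varphi(f),\qquad \varphi(f)=a^\dagger(f)+a(f).$$
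We say that $H_\lambda$ has a ground state if $\inf\sigma(H_\lambda)$ is an eigenvalue. Put
$$e(h)=\inf\sigma(H_\lambda+h\sigma_x),\qquad m^*(\lambda)=\lim_{h\downarrow0}\frac{e(0)-e(h)}h .$$
The spin is *localized* if $m^*>0$. We write $\chi(\lambda)$ for the susceptibility of the dual Ising model, defined in Section 2.

### Known results

If $f/\omega\in L^2$, a ground state exists for all $\lambda$ [Ge, HHL]. In the infrared-critical case, existence at small coupling is due to Hasler and Herbst [HH]; see also [BBKM]. Under regularity assumptions on $\omega$ and $f$, Hasler, Hinrichs and Siebert proved that $\chi<\infty$ implies existence [HHS1], and verified this condition at small coupling [HHS2].

Betz, Hinrichs, Kraft and Polzer [BHKP] proved that some $\lambda_0\in[0,\infty]$ separates existence from absence. They showed that $\lambda_0<\infty$ when the kernel $W$ defined below satisfies $W(t)\ge c/(1+t^2)$. They left three questions open:

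- Is the susceptibility criterion sharp?
- Is $\lambda_0$ the critical coupling of Spohn's thermodynamic theory [Sp]?
- Does $H_{\lambda_0}$ have a ground state?

For Ohmic baths, Spohn [Sp] proved that the boson number diverges at his critical coupling, and Bhattacharya [Bh] recently found the exact jump of $m^*$. These results concern thermodynamic states rather than eigenvectors of $H_\lambda$.

### New results

Let $\mu$ be the image of $|f(k)|^2dk$ under $\omega$, and define
$$W(t)=\int e^{-\omega|t|}\mu(d\omega),\qquad w(t)=\int_t^\infty W,\qquad F(L)=\int_0^Lw .$$
Both $W(0)$ and $w(0)$ are finite, and $F(L)=o(L)$.

**Theorem 1.** There is $\lambda_c\in(0,\infty]$ with the following properties.

**(a)** If $|\lambda|<\lambda_c$, then $H_\lambda$ has a ground state, $\chi<\infty$ and $m^*=0$. If $|\lambda|>\lambda_c$, then $H_\lambda$ has no ground state, $\chi=\infty$ and $m^*\ge1-(\lambda_c/|\lambda|)^{1/5}$.

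**(b)** Suppose $\lambda_c<\infty$. Then $\chi(\lambda_c)=\infty$, and $H_{\lambda_c}$ has a ground state if and only if
$$\mathcal I:=\int_0^\infty t\,\frac{W(t)^2}{w(t)^2}\,dt<\infty .$$

**(c)** $\lambda_c<\infty$ if and only if $\displaystyle\liminf_{L\to\infty}F(L)/\log L>0$.

**(d)** Every ground state has finite expected boson number.

Every possibility occurs. Take $d=3$, $\omega=|k|$ and an ultraviolet cutoff.

| $f(k)$ near $k=0$ | A ground state exists exactly for |
|---|---|
| $\lvert k\rvert^{-1/2}\lvert\log\lvert k\rvert\rvert^{-\gamma}$, $0<\gamma\le\frac12$ | all $\lambda$, although $f/\omega\notin L^2$ |
| $\lvert k\rvert^{\delta}$, $-1<\delta\le-\frac12$ | $\lvert\lambda\rvert<\lambda_c<\infty$ |
| $\lvert k\rvert^{-1}\lvert\log\lvert k\rvert\rvert^{-1}$ | $\lvert\lambda\rvert\le\lambda_c<\infty$ |

In the first row $F(L)=o(\log L)$. In the second, $W(t)\asymp t^{-3-2\delta}$ and $tW/w\asymp1$ for large $t$. In the third, $w\asymp1/\log t$ and $tW/w\asymp1/\log t$.

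The second row consists of the Ohmic and sub-Ohmic models. For these, the hypothesis of [HHS1] is necessary as well as sufficient. The third row shows that this converse is false in general.

In the sub-Ohmic case we also find how the ground state $\psi_\lambda$ disappears. Let $\Omega$ be the ground state of $H_0$. Put $\rho=|\langle\Omega,\psi_\lambda\rangle|^2$, with $\rho=0$ if there is no ground state.

**Theorem 2.** Let $W(t)\asymp(1+|t|)^{-1-s}$ with $0<s<1$. As $\lambda\uparrow\lambda_c$,
$$\log(1/\rho)\asymp\langle\psi_\lambda,\mathrm d\Gamma(1)\psi_\lambda\rangle\asymp\log\chi ,$$
and $\rho\le C(\lambda_c-\lambda)^c$ for some $c,C>0$.

The main idea is that a ground state forces an operator built from the half-line two-point function to be Hilbert–Schmidt. When $\chi=\infty$, this is compatible with the Simon–Lieb inequality only if $w$ is slowly varying. In that case the Simon–Lieb lower bound matches an infrared upper bound, including the constant.

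The Ising statement behind (c) is the classical problem of which one-dimensional ferromagnets order [Dy, RT, FS, ACCN]. The very recent preprint [On] also concerns that problem. I have not been able to compare its statements with mine, so I claim no priority for the Ising criterion in Sections 6 and 7, and I prove it in full.

## 2. The Ising representation

Put $\beta=\lambda^2$. Let $X$ be the stationary $\pm1$-valued process that flips at rate $1$. For a compact interval $I$, let $\langle\cdot\rangle_I$ be its law reweighted by
$$\exp\Big(\frac\beta2\iint_{I^2}W(x-y)X_xX_y\,dx\,dy\Big).$$
Let $Z_T$ be the normalization when $|I|=T$, and put $G_I(x,y)=\langle X_xX_y\rangle_I$.

### Lattice approximation

This measure is the limit as $\delta\to0$ of the Ising model on $I\cap\delta\mathbb Z$ with weight $\exp\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y$, where
$$J_{xy}=\beta\delta^2W(x-y)+J_\delta\mathbf 1_{|x-y|=\delta},\qquad e^{-2J_\delta}=\tanh\delta .$$
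Indeed, the nearest-neighbour part gives exactly the law of $X$ sampled on $\delta\mathbb Z$, and the rest is a boundedly convergent Riemann sum. Hence the Griffiths (GKS), GHS and Lebowitz inequalities hold.

In particular $G_I\geq 0$ increases with $I$ and with the interaction. Let $G(x-y)$ be its limit as $I\uparrow\mathbb R$, and $G_+(x,y)$ its limit as $I\uparrow[0,\infty)$. Define
$$\chi=\int_{\mathbb R}G,\quad \Gamma(L)=\int_{-L}^LG,\quad \Gamma_0(L)=\int_{-L}^LG_{[-L,L]}(0,t)\,dt,\quad \mathcal N=\beta\int_0^\infty tW(t)G(t)\,dt .$$
We **define** $\beta_c=\lambda_c^2=\sup\{\beta:\chi<\infty\}$. Exchanging two suprema shows that $G$ is left-continuous in $\beta$.

On the lattice we also use the random-cluster (FK) representation, with $p_{xy}=1-e^{-2J_{xy}}$ [Gr]. Spins are obtained by giving the clusters independent fair signs. The FK measure is positively associated, increases with the couplings, and is dominated by independent percolation with parameters $p_{xy}$.

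### Spectral facts

We use two standard facts; see [HH, HHL, HHS2, BHKP, HP].

1. *Feynman–Kac formula.* We have $\langle\Omega,e^{-T(H_\lambda+1+h\sigma_x)}\Omega\rangle=Z_T\langle e^{-h\int_0^TX}\rangle_{[0,T]}$. Inserting $\sigma_x$ at time $t$ inserts $X_t$.
2. *Perron–Frobenius property.* The spectral measure of $\Omega$ for $H_\lambda+h\sigma_x$ has $e(h)$ in its support. A ground state, if it exists, is unique and not orthogonal to $\Omega$.

They imply (see [HP, Theorem 2.1] for the first identity)
$$\rho=\lim_{T\to\infty}\frac{Z_T^2}{Z_{2T}},\qquad e(0)-e(h)=\lim_{T\to\infty}\frac1T\log\langle e^{h\int_0^TX}\rangle_{[0,T]}. \tag{2.1}$$
A ground state exists if and only if $\rho>0$.

Suppose a normalized ground state $\psi$ exists, and put $K=H_\lambda-e(0)$. Since $e^{-TK}\Omega\to\langle\psi,\Omega\rangle\psi$,
$$G(t)=\langle\sigma_x\psi,e^{-|t|K}\sigma_x\psi\rangle=\int e^{-|t|x}\nu(dx),\qquad \nu(\{0\})=0. \tag{2.2}$$
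The last equality holds because $\psi$ is unique and the symmetry $\sigma_z(-1)^{\mathrm d\Gamma(1)}$ anticommutes with $\sigma_x$. The pull-through formula $a_k\psi=-\lambda f(k)(K+\omega(k))^{-1}\sigma_x\psi$ [DG] gives
$$\langle\psi,\mathrm d\Gamma(1)\psi\rangle=\beta\iint\frac{\mu(d\omega)\,\nu(dx)}{(x+\omega)^2}=\mathcal N. \tag{2.3}$$

Apply (2.2) to the massive approximations $\omega_n\downarrow\omega$ of [HHS1]. Lemma 4.3 there and monotone convergence show that their constant $C_\chi$ equals $\chi$.

### The Simon–Lieb inequality

Consider a ferromagnet on a finite set $\Lambda$, with $a\in S\subset\Lambda$ and $z\notin S$. Then [Si, Li, DT]
$$\langle\sigma_a\sigma_z\rangle_\Lambda\le\sum_{x\in S,\ y\in\Lambda\setminus S}\langle\sigma_a\sigma_x\rangle_S\tanh(J_{xy})\langle\sigma_y\sigma_z\rangle_\Lambda .$$
For finite $S\subset\delta\mathbb Z$ put $\Theta^\delta_S(a)=\sum_{x\in S,\,y\notin S}\langle\sigma_a\sigma_x\rangle_S\tanh J_{xy}$. Apply the inequality to translates of $S$ intersected with $\Lambda$, and sum over $z$. If $\Theta_S^\delta(a)<1$, this gives
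$$\max_{x\in\Lambda}\sum_{z\in\Lambda}\langle\sigma_x\sigma_z\rangle_\Lambda\le\frac{|S|}{1-\Theta^\delta_S(a)}\qquad\text{for every finite }\Lambda. \tag{2.4}$$

Let $\delta\to0$, and then let the volume grow. For $a\in S=[u,v]$ and $z\notin S$ we obtain
$$\begin{aligned}G(z-a)\le{}& G_S(a,u)G(z-u)+G_S(a,v)G(z-v)\\&+\beta\int_Sdx\int_{S^c}dy\;G_S(a,x)W(x-y)G(z-y).\end{aligned} \tag{2.5}$$
The limit of $\Theta^\delta$ is
$$\Theta_S(a)=G_S(a,u)+G_S(a,v)+\beta\int_SG_S(a,x)\,[w(x-u)+w(v-x)]\,dx .$$
By (2.4), $\Theta_S(a)<1$ implies $\chi<\infty$. By GKS,
$$\frac1L\int_0^L\Theta_{[0,L]}(a)\,da\le\frac{2(1+\beta F(L))}{L}\,\Gamma_0(L). \tag{2.6}$$
If $\chi<\infty$, the right side tends to zero. Since $\Theta_S(a)$ is continuous in $\beta$, the set $\{\beta\geq0:\chi<\infty\}$ is relatively open. It contains $0$. Therefore $\beta_c>0$, and $\chi=\infty$ at $\beta_c$ if $\beta_c<\infty$.

If $\chi=\infty$, then every $\Theta_S(a)\ge1$. Using (2.6), and then the symmetric choice $S=[0,2a]$, we get for all $L,a>0$
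$$\Gamma_0(L)\ge\frac{L}{2(1+\beta F(L))}, \tag{2.7}$$
$$G_+(a,0)+\beta\int_0^{2a}G_+(a,x)w(x)\,dx\ge\frac12 . \tag{2.8}$$

## 3. The overlap and the infrared bound

Define
$$\mathcal K(\omega,\omega')=\int_0^\infty\!\!\int_0^\infty e^{-\omega x-\omega'y}\,G_+(x,y)\,dx\,dy .$$

**Lemma 3.** We have $\rho\ge e^{-\mathcal N}$. If $\beta>0$ and $\rho>0$, then $\mathcal K$ is the kernel of a Hilbert–Schmidt operator on $L^2(\mu)$, and
$$\prod_{L=1,4,16,\dots}\Big(1+\tfrac12\big[\beta L\,W(8L)\,\Gamma_0(L)\big]^2\Big)\le\frac1\rho . \tag{3.1}$$

*Proof.* We cut the time axis as in [HHL, BHKP]. Put
$$V=\beta\iint_{[0,T]^2}W(x+y)X_{-x}X_y\,dx\,dy .$$
Let $\langle\cdot\rangle_0$ be the measure on $[-T,T]$ with $V$ removed from the exponent. The jump times on the two half-axes are then independent, so $Z_{2T}/Z_T^2=\langle e^V\rangle_0$. By Jensen's inequality and GKS,
$$Z_T^2/Z_{2T}=\langle e^{-V}\rangle_{[-T,T]}\ge e^{-\mathcal N}.$$
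This proves the first claim.

By GKS all moments of $V$ under $\langle\cdot\rangle_0$ are nonnegative, and
$$\langle e^V\rangle_0\ge\tfrac12\langle V^2\rangle_0\ge\frac{\beta^2}2\int_{[0,T]^4}W(x+y)W(x'+y')\,G_{[0,T]}(x,x')\,G_{[0,T]}(y,y').$$
As $T\to\infty$, the integral increases to $\iint\mathcal K^2\,d\mu\,d\mu$. This proves the second claim.

Let $V_L$ be the part of $V$ with $x,y\in[L,4L]$, where $L=4^n\leq T/4$. GKS gives
$$\langle e^V\rangle_0\ge\prod_L\langle e^{V_L}\rangle_0\ge\prod_L\big(1+\tfrac12\langle V_L^2\rangle_0\big).$$
On this square $W(x+y)\ge W(8L)$. Restricting one variable to $[2L,3L]$ shows that $\iint_{[L,4L]^2}G_{[L,4L]}\ge L\Gamma_0(L)$. This gives (3.1). ∎

The next lemma is an infrared bound of the type in [FILS]. We derive it from the commutation relations, so that it applies to any ground state, even when $\chi=\infty$.

**Lemma 4.** If $\beta>0$ and a ground state exists, then
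$$\int_{\mathbb R}e^{-|t|/L}G(t)\,dt\le\frac1{\pi\beta}\int_0^\infty\frac{dq}{(1+q^2)\,w(L/q)}\qquad(L>0). \tag{3.2}$$

*Proof.* Let $g=\gamma(\omega)f$, where $\gamma$ is real, bounded and compactly supported in $(0,\infty)$. Put $\Pi(g)=a^\dagger(g)-a(g)$. Then
$$[H_\lambda,\varphi(g)]=\Pi(\omega g),\qquad [H_\lambda,\Pi(g/\omega)]=\varphi(g)+2\lambda\langle f,g/\omega\rangle\sigma_x .$$
All these field operators are $H_\lambda$-bounded, so the identities extend from a core to forms on $D(H_\lambda)$. Hence $\xi=\varphi(g)\psi$ and $\eta=\Pi(g/\omega)\psi$ lie in $D(K)$, and
$$K\xi=\Pi(\omega g)\psi,\qquad K\eta-\xi=2\lambda\langle f,g/\omega\rangle\,\sigma_x\psi .$$
Taking real parts and using $[\varphi(g),\Pi(g')]=2\langle g,g'\rangle$ gives
$$\langle\xi,K\xi\rangle=\langle g,\omega g\rangle,\qquad\langle\eta,K\eta\rangle=\langle g,g/\omega\rangle .$$

For $p\ne0$ put $\hat G(p)=\int2x(x^2+p^2)^{-1}\nu(dx)$. Represent $K$ as multiplication by $x$. Pointwise, $|x\eta-\xi|^2\le(x^2+p^2)(|\eta|^2+p^{-2}|\xi|^2)$. Therefore
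$$4\beta\Big(\int\frac\gamma\omega\,d\mu\Big)^2\hat G(p)\le2\int\gamma^2\,\frac{\omega^2+p^2}{\omega p^2}\,d\mu .$$
Let $\gamma$ increase to $p^2/(\omega^2+p^2)$. Since $(1+y^2)^{-1}\ge e^{-y}$ for $y\ge0$,
$$\frac1{\hat G(p)}\ge2\beta\int\frac{p^2}{\omega^2+p^2}\,\frac{\mu(d\omega)}\omega\ge2\beta\,w(1/|p|).$$
Finally, because $\nu(\{0\})=0$, the left side of (3.2) equals $\frac2\pi\int_0^\infty(1+q^2)^{-1}\hat G(q/L)\,dq$. ∎

The decreasing function $w$ is *slowly varying* if $w(2L)/w(L)\to1$. In that case Karamata's and Potter's theorems give
$$F(L)\sim Lw(L),\qquad w(z)/w(L)\le C(L/z)^{1/2}\quad(0<z\le L). \tag{3.3}$$
By dominated convergence, the right side of (3.2) is then asymptotic to $1/(2\beta w(L))$. Now use $\Gamma(L)\le e^{1/R}\int e^{-|t|/(RL)}G(t)\,dt$, and let first $L$ and then $R$ tend to infinity. Thus, for slowly varying $w$, (3.2) implies
$$\limsup_{L\to\infty}\,2\beta\,w(L)\,\Gamma(L)\le1. \tag{3.4}$$

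## 4. Existence and absence of the ground state

### Below $\beta_c$

Monotonicity of $W$ gives $tW(t)\le w(0)$. So $\chi<\infty$ implies $\mathcal N<\infty$, and Lemma 3 gives a ground state.

### A ground state with infinite susceptibility

**Proposition 5.** If a ground state exists and $\chi=\infty$, then $w$ is slowly varying and $\mathcal I<\infty$.

*Proof.* Section 6, which uses only Section 2, shows that $\chi=\infty$ forces $F$ to be unbounded. Hence $\int_0^\infty tW(t)\,dt=\infty$. Put
$$g_L(\omega)=\int_0^Le^{-\omega t}dt,\qquad v_L(x)=\int e^{-\omega x}g_L(\omega)\,\mu(d\omega)=w(x)-w(x+L),$$
$$M_L=\|g_L\|_{L^2(\mu)}^2=\int_0^Lv_L=\iint_{[0,L]^2}W(x+y)\,dx\,dy\longrightarrow\infty .$$
Since $g_L\le1/\omega$, the unit vectors $g_L/\sqrt{M_L}$ tend weakly to zero in $L^2(\mu)$. The operator $\mathcal K$ is compact by Lemma 3, so
$$Q_L:=\iint v_L(x)G_+(x,y)v_L(y)\,dx\,dy=\langle g_L,\mathcal Kg_L\rangle=o(M_L).$$

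The function $v_L$ is decreasing. For $0\le x\le L$ we therefore have
$$w(x)\le v_L(x)+w(L)\le A_L\,v_L(x),\qquad A_L:=1+\frac{w(L)}{w(L)-w(2L)} .$$
Multiply (2.8) by $v_L(a)$ and integrate over $a\in[0,L/2]$. We have $\int_0^{L/2}v_L\ge M_L/2$. Cauchy–Schwarz for the covariance $G_+$ gives $\int v_L(a)G_+(a,0)\,da\le Q_L^{1/2}$. Thus
$$M_L/4\le Q_L^{1/2}+\beta A_LQ_L .$$
Since $Q_L=o(M_L)$ and $M_L\to\infty$, we must have $A_L\to\infty$. This says that $w(2L)/w(L)\to1$.

Now (2.7) and (3.3) give $\Gamma_0(L)\ge c/w(L)$ for $L\ge1$. By (3.1),
$$\sum_{L=4^n}\Big(\frac{LW(8L)}{w(L)}\Big)^2<\infty .$$
By monotonicity of $W$ and slow variation of $w$, the integral $\int_{8L}^{32L}tW^2w^{-2}\,dt$ is at most a constant times the summand. Hence $\mathcal I<\infty$. ∎

This proves the "only if" part of (b).

### Above $\beta_c$

Suppose a ground state exists at some $\beta>\beta_c$. Then $w$ is slowly varying by Proposition 5, so (3.4) holds at $\beta$. On the other hand, GKS and (2.7) at $\beta_c$ give
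$$\liminf_{L\to\infty}\,2\beta\,w(L)\,\Gamma(L)\ge\beta/\beta_c>1 .$$
This is a contradiction.

### At $\beta_c$, when $\mathcal I<\infty$

Put $\alpha(t)=tW(t)/w(t)$. The assumption says that $\alpha\in L^2(dt/t)$. Then
$$\log\frac{w(L)}{w(2L)}=\int_L^{2L}\alpha(t)\,\frac{dt}t\to0,$$
so $w$ is slowly varying.

For $\beta<\beta_c$, the function $G$ is nonincreasing on $[0,\infty)$ by (2.2), and it satisfies (3.2). Both properties pass to $\beta_c$ by left continuity. By (3.4), at $\beta_c$,
$$2LG(L)\le\Gamma(L)\le C/w(L)\qquad(L\ge1). \tag{4.1}$$

We now improve this pointwise bound. For $|x|\le L$ and $z\in\mathbb R$,
$$\int_{2L}^{4L}G(t-x-z)\,dt\le\frac{C\min(1,L/|z|)}{w(\max(L,|z|))}. \tag{4.2}$$
Indeed, the integral is always at most $\Gamma(L)$, and for $|z|\ge10L$ it is at most $2LG(|z|/2)$.

Apply (2.5) to $G(t)$ with $a=0$ and $S=[-r,r]$, and bound $G_S$ by $G$. Average over $r\in[0,L]$ and integrate over $t\in[2L,4L]$. The fraction of $r$ for which $x\in S$ and $y\notin S$ is at most $\min(1,|x-y|/L)$. With (4.2) we get
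$$2LG(4L)\le\frac{\Gamma(L)^2}L+C\,\Gamma(L)\int_0^\infty\min\Big(\frac zL,\frac Lz\Big)\frac{W(z)\,dz}{w(\max(L,z))}.$$
By (4.1) and (3.3), for $L\ge1$,
$$Lw(L)G(4L)\le CL^{-1/2}+C\int_0^\infty\min\Big(\frac zL,\frac Lz\Big)^{1/2}\alpha(z)\,\frac{dz}z .$$
The last term is a convolution of an $L^1$ function with an $L^2$ function on the multiplicative group $(0,\infty)$. By Young's inequality, $tw(t)G(t)\in L^2([4,\infty),dt/t)$. Cauchy–Schwarz gives
$$\int_4^\infty tW(t)G(t)\,dt=\int_4^\infty\alpha(t)\cdot tw(t)G(t)\,\frac{dt}t<\infty .$$
So $\mathcal N<\infty$, and Lemma 3 gives a ground state. This completes (b).

We have shown that $\mathcal N<\infty$ in every case in which a ground state exists. With (2.3), this proves (d).

### Proof of Theorem 2

Here $w(L)\asymp L^{-s}$ and $F(L)\asymp L^{1-s}$ for $L\ge1$. By (c), proved below, $\beta_c<\infty$. By left continuity, $\chi\to\infty$ as $\beta\uparrow\beta_c$.

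Lemma 4 gives $\Gamma(L)\le CL^s$, uniformly for $\beta\in[\beta_c/2,\beta_c)$. Summing over dyadic intervals,
$$\log(1/\rho)\le\mathcal N\le C+C\sum_{n\ge0}2^{-ns}\min(2^{ns},\chi)\le C\log\chi .$$

Integrating (2.5) over $z$ gives $\chi\le\Gamma(L)+\Theta_{[0,L]}(a)\,\chi$. So $\Theta_{[0,L]}(a)\ge\frac12$ for all $a$ whenever $1\le L\le c\chi^{1/s}$. For these $L$, (2.6) gives $\Gamma_0(L)\ge cL^s$. Thus at least $c\log\chi$ factors in (3.1) exceed $1+c$, and $\log(1/\rho)\ge c\log\chi$.

Finally, Lebowitz's inequality gives $\partial_\beta G_I\le G_IWG_I$ as integral kernels. Hence $\chi_I=\sup_x\int_I G_I(x,y)\,dy$ satisfies $\partial_\beta\chi_I\le2w(0)\chi_I^2$ almost everywhere. Integrating up to $\beta_c$ and letting $I\uparrow\mathbb R$ gives $1/\chi\le2w(0)(\beta_c-\beta)$. ∎

## 5. Localization

We finish the proof of (a). If $\chi<\infty$, GHS gives $\langle e^{h\int_0^TX}\rangle_{[0,T]}\le e^{\chi h^2T/2}$. So $m^*=0$ by (2.1).

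For $\beta>\beta_c$ we adapt the argument of [DT]. Fix $T$ and let $\Lambda=\delta\mathbb Z\cap[-T,T]$. At $\beta_c$, for all small $\delta$,
$$\Theta_S^\delta(0)\ge\tfrac12\quad\text{for every }S\subset\Lambda\text{ containing }0. \tag{5.1}$$
Otherwise (2.4), along a sequence $\delta\to0$, would give $\chi\le4T$ at $\beta_c$.

For $\tau\ge0$ consider the couplings
$$J^\tau_{xy}=e^\tau\beta_c\delta^2W(x-y)+(J_\delta+\tau)\mathbf 1_{|x-y|=\delta}.$$
They satisfy $\partial_\tau J^\tau_{xy}\ge\tanh J^0_{xy}$. Impose plus boundary conditions by merging all sites outside $\Lambda$ into one vertex $\mathfrak g$. In the FK representation, $M(\tau):=\langle\sigma_0\rangle^+=\mathbb P(A)$, where $A=\{0\leftrightarrow\mathfrak g\}$. For each edge $b$,
$$\begin{aligned}\frac{\partial\,\mathbb P(A)}{\partial J_b}&=\frac2{p_b}\,\mathbb P(b\text{ open})\,\mathbb P(b\text{ closed})\,\big[\mathbb P(A\mid b\text{ open})-\mathbb P(A\mid b\text{ closed})\big]\\&\ge\mathbb P(b\text{ is closed and pivotal for }A).\end{aligned}$$
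Here we used $\mathbb P(b\text{ open})\ge p_b/2$ and monotonicity of the conditional measures.

Let $\mathcal S$ be the set of sites not connected to $\mathfrak g$. Given $\mathcal S=S$, the configuration inside $S$ has the free FK law. An edge $xy$ with $x\in S$ and $y\notin S$ is closed, and it is pivotal if $0\leftrightarrow x$ in $S$. By (5.1) and GKS,
$$M'(\tau)\ge\tfrac12\,\mathbb P(0\in\mathcal S)=\tfrac12(1-M(\tau)).$$
Hence $M(\tau)\ge m:=1-e^{-\tau/2}$.

Let $\delta\to0$. We obtain $\langle X_0\rangle^+_{[-T,T]}\ge m$ for flip rate $e^{-2\tau}$ and kernel $e^\tau\beta_cW$. Here "plus" means that $X=1$ at the endpoints and outside the interval. Rescale time so that the flip rate is $1$. The kernel becomes
$$e^{5\tau}\beta_cW(e^{2\tau}t)\le e^{5\tau}\beta_cW(t).$$
Choose $e^{5\tau}=\beta/\beta_c$. By GKS, plus expectations increase with the kernel and decrease with the volume. So at $\beta$ we have $\langle X_t\rangle^+_{[0,T]}\ge m$ for all $T$ and all $t\in[0,T]$.

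Jensen's inequality gives $\langle e^{h\int_0^TX}\rangle^+_{[0,T]}\ge e^{hmT}$ for $h>0$. The density of the plus measure with respect to the free one is at most $4e^{4\beta F(T)}=e^{o(T)}$. By (2.1),
$$m^*\ge m=1-(\beta_c/\beta)^{1/10}.\qquad∎$$

## 6. No transition when $\liminf F(L)/\log L=0$

Fix $\beta$ and put $U(t)=1+\int_0^te^{-2\beta F(r)}dr$. We first show that
$$G_+(y,z)\le U(y)/U(z-y)\qquad(0\le y<z). \tag{6.1}$$

Dominate the lattice FK model on the half-line by independent percolation, and label the sites $0,1,2,\dots$. Call $k$ a *cut* if no open edge $\{i,j\}$ has $i<k\le j$. As in random covering problems [FFS], the cuts form a possibly terminating renewal process started at $0$. For $k\ge1$,
$$u_k:=\mathbb P(k\text{ is a cut})=\tanh\delta\,\exp\Big(-2\beta\delta^2\sum_{0\le i<k\le j}W(\delta(j-i))\Big).$$
Put $u_0=1$ and $U_k=\sum_{i\le k}u_i$, and let $\zeta$ be the first gap. Decomposing according to the last cut up to $k$,
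$$1=\sum_{i\le k}u_i\,\mathbb P(\zeta>k-i)\ge U_k\,\mathbb P(\zeta>k).$$
If $j<k$ are connected, there is no cut in $(j,k]$. This event has probability
$$\sum_{i\le j}u_i\,\mathbb P(\zeta>k-i)\le U_j/U_{k-j}.$$
Letting $\delta\to0$ gives (6.1).

Let $\varepsilon=1/32$. By assumption, $2\beta F(r)-\varepsilon\log(1+r)$ is unbounded below. So there are arbitrarily large $\ell$ at which it attains its minimum over $[0,\ell]$. With $q(r)=(1+r)/(1+\ell)$, this means
$$2\beta\,(F(\ell)-F(r))\le\varepsilon\log(1/q(r))\qquad(0\le r\le\ell). \tag{6.2}$$
Put $u=e^{-2\beta F(\ell)}$. Then $u\le e^{-2\beta F(r)}\le u\,q(r)^{-1/2}$ on $[0,\ell]$. Taking $r=0$ gives $u\sqrt{1+\ell}\ge1$. Consequently
$$U(y)\le2u(1+\ell)\,q(y)^{1/2},\qquad U(\ell/4)\ge u(1+\ell)/4 .$$
By (6.1), $G_+(y,\ell/2)\le8q(y)^{1/2}$ for $y\le\ell/4$. For $\ell/4\le y\le\ell$ this bound is trivial. By (6.2),
$$\beta\int_0^\ell q^{1/2}w=\int_0^1dv\;\beta\int_0^\ell\mathbf 1_{q(y)>v^2}\,w(y)\,dy\le\varepsilon\int_0^1\log(1/v)\,dv=\varepsilon .$$
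So the left side of (2.8) at $a=\ell/2$ is at most $8(1+\ell)^{-1/2}+\frac14$. For large $\ell$ this is less than $\frac12$. Hence $\chi<\infty$ for every $\beta$. ∎

## 7. A transition when $\liminf F(L)/\log L>0$

Write $m_I$ for the average spin on a finite set $I\subset\mathbb Z$.

**Proposition 6.** Let $J:\mathbb N\to[0,\infty)$ be nonincreasing and summable, with
$$\liminf_{L\to\infty}\frac1{\log L}\sum_{j\ge1}\min(j,L)J(j)>0 .$$
For large $\beta$, the free infinite-volume Ising chain with couplings $\beta J(|x-y|)$ has $\langle m_I^2\rangle\ge\frac12$ for arbitrarily long intervals $I$.

We first deduce the rest of (c). Cut the continuum model at the integers by removing the corresponding nearest-neighbour bonds in its lattice approximation. Reduce the kernel to $W(|i-j|+1)$ between distinct unit intervals $i,j$, and to zero within each interval. By GKS this lowers correlations. The result is a lattice ferromagnet in the variables $s_i=\int_i^{i+1}X$.

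Wells' inequality [MSW, Theorem 3.1] states that, for every even compactly supported single-spin law other than $\delta_0$, there is $t_0>0$ such that all ferromagnetic correlations dominate those of spins $\pm t_0$. Apply Proposition 6 to $J(j)=t_0^2W(j+1)$. Its hypothesis holds because $F(L)=\int_0^\infty\min(t,L)W(t)\,dt$. For large $\beta$ we get $\chi\ge t_0^2|I|/2$ for arbitrarily long $I$. So $\beta_c<\infty$.

### Proof of Proposition 6

For $r,n\ge0$ put
$$b_r=\beta4^r\big(J(2^r)-J(2^{r+1})\big),\quad B_n=\sum_{r\le n}b_r,\quad R_n=\sum_{r>n}2^{n-r}b_r,\quad\Phi_n=B_n+R_n .$$
Let *layer $r$* be the coupling $4^{-r}b_r$ between all pairs at distance at most $2^r$. The sum of the layers is at most $\beta J$. Directly from the definitions,
$$R_n=\tfrac12(b_{n+1}+R_{n+1}),\qquad\Phi_{n+1}=\Phi_n+R_n\le2\Phi_n .$$
Also $\beta J(j)\le\sum_{r:\,2^{r+1}>j}4^{-r}b_r$, which gives $\beta\sum_j\min(j,2^n)J(j)\le4\Phi_n$. Hence
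$$\Phi_n\ge An\qquad(n\ge1),$$
where $A$ is a positive multiple of $\beta$.

Let $\mathcal M_n$ be the free model on $2^n$ consecutive sites with layers $r\le n$. Let $\kappa$ be the fraction of sites in its largest FK cluster, and let $m$ be its average spin. Put
$$\theta_n=\mathbb E\,\kappa,\qquad u_n=\mathbb P(\kappa\le\tfrac12).$$
If $\kappa\le\frac12$, the conditional mean of $m^2$ given the clusters is at most $\frac12$. Markov's inequality then gives
$$u_n\le9\,\mathbb P(|m|\le\tfrac34). \tag{7.1}$$
We also use the following observation. If $\mathbb P$ is obtained from a law $\langle\cdot\rangle'$ by reweighting with $e^{-D}$, then $\mathbb E\,e^D=1/\langle e^{-D}\rangle'\le e^{\langle D\rangle'}$. Hence
$$\mathbb P(D\ge y)\le\exp(\langle D\rangle'-y). \tag{7.2}$$

**Induction step.** *Fix $0<c\le2^{-23}$, and let $A$ be large depending on $c$. Suppose $n\ge1$, $\theta_n\ge1-2^{-11}$ and $u_n\le e^{-c\Phi_n}$. Then either the conclusion of the proposition holds, or there is $n'>n$ with*
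$$\Phi_{n'}\ge128\,\Phi_n,\qquad u_{n'}\le e^{-c\Phi_{n'}},\qquad\theta_{n'}\ge\theta_n-3\Phi_n^{-1/4}. \tag{7.3}$$

This suffices. Choose $n_0\ge1$ with $b_{n_0}>0$, and put $c=\min(2^{-23},4^{-n_0}b_{n_0}/\Phi_{n_0})$. This number does not depend on $\beta$. Each nearest-neighbour edge of $\mathcal M_{n_0}$ is closed with probability at most $2e^{-2c\Phi_{n_0}}$. So, for large $\beta$,
$$\mathbb P(\kappa<1)\le e^{-c\Phi_{n_0}}\le2^{-12}.$$
The losses in (7.3) sum to $O(A^{-1/4})\le2^{-12}$, so the step can be iterated. Since $\langle m^2\rangle\ge\theta_n^2$, the proposition follows.

**Chaining.** To prove the step, put $k=\lceil128\Phi_n/A\rceil$. Then $k\ge128n$ and $\Phi_k\ge128\Phi_n$. For large $A$ we also have $2^ku_n\le1/\Phi_n$.

Consider $2^k$ consecutive sites with layers $r\le n$ only. With probability at least $1-1/\Phi_n$, every interval of $2^n$ sites has an internal cluster containing more than half of its sites. The majority clusters of two intervals differing by a unit shift intersect, so all of them are connected (compare [DGT]). By positive association, for any two such intervals $I,I'$,
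$$\langle m_Im_{I'}\rangle\ge\theta_n^2-1/\Phi_n\ge1-2^{-9}. \tag{7.4}$$
Averaging over disjoint intervals also gives $\theta_k\ge\theta_n-1/\Phi_n$.

**Case 1: $R_k\le B_k$.** We take $n'=k$, and only $u_k$ remains to be bounded. We have
$$B':=\sum_{r=n+6}^kb_r\ge\tfrac12\Phi_k-32\Phi_n\ge\tfrac14\Phi_k .$$
Divide $\mathcal M_k$ into $N=2^{k-n}$ blocks of $2^n$ sites, with averages $m_1,\dots,m_N$. Consider block boundaries $x$ with $\min(x,N-x)\ge N/64$. For $n+6\le r\le k$, let $m_r^+$ and $m_r^-$ be the averages over the $2^{r-6}$ sites immediately to the right and left of $x$. Define
$$D_x=2^{-12}\sum_{r=n+6}^kb_r\,(1-m_r^+m_r^-).$$
Up to a constant, $e^{-D_x}$ is the Gibbs factor of the layer-$r$ bonds between these pairs of intervals. Removing it leaves a ferromagnet that contains all layers $r\le n$. By (7.4) and GKS, $\langle D_x\rangle'\le2^{-21}B'$. By (7.2),
$$\mathbb P(D_x\ge2^{-19}B')\le\exp(-2^{-22}\Phi_k). \tag{7.5}$$

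We claim that $|m|\le\frac34$ forces $D_x\ge2^{-19}B'$ for some $x$. Put $g(t)=\sum_{i\le t}(m_i-m)$, so that $|g(t)|\le2\min(t,N-t)$. Reversing all spins if necessary, assume $g(N/2)\le0$. Let $x$ minimize
$$g(t)+\tfrac18|t-N/2|,\qquad t\in\{0,\dots,N\}.$$
The minimum is nonpositive. So $j=\min(x,N-x)$ satisfies $\frac18(N/2-j)\le2j$, and $j\ge N/34$. Minimality also gives, for every $r$,
$$m_r^+\ge m-\tfrac18\ge-\tfrac78,\qquad m_r^-\le m+\tfrac18\le\tfrac78 .$$
Hence $1-m_r^+m_r^-\ge\frac12(1+m_r^+)(1-m_r^-)\ge2^{-7}$, which proves the claim.

By (7.1), (7.5) and $k\le\Phi_k/A$, for large $A$,
$$u_k\le9\cdot2^k\exp(-2^{-22}\Phi_k)\le e^{-c\Phi_k}.$$

**Case 2: $R_k>B_k$.** Let $n'\in(k,\infty]$ be the first index after $k$ with $R_{n'}\le B_{n'}$. For $k\le i<n'$ we have $R_i>\Phi_i/2$, and so $\Phi_{i+1}\ge\frac32\Phi_i$. Therefore
$$\sum_{k\le i<n'}1/R_i\le6/\Phi_k. \tag{7.6}$$

Following Dyson [Dy], we compare with a hierarchical model on $2^N$ sites, where $N>k$ is finite. Inside each dyadic block of size $2^k$ keep the layers $r\le n$. For $k<r\le N$, keep half of layer $r$ inside each dyadic block of size $2^r$. Discard all other couplings, and call the resulting state $\langle\cdot\rangle'$.

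Let $\mathbf s$ be the vector of averages over the blocks of size $2^k$, indexed by $\{0,1\}^{N-k}$. Let $P_r$ be the orthogonal projection onto vectors that are constant on dyadic blocks of $2^r$ sites. After absorbing a multiple of $\|\mathbf s\|^2$ into the identical single-block laws, the weight is $\exp(-\frac12(\mathbf s,\mathcal L\mathbf s))$, where
$$\mathcal L=\tfrac12\sum_{k<r\le N}2^{k-r}b_r(1-P_r).$$

Gaussian domination [FILS] applies. To see this, let $Z(h)$ be the integral of $\exp(-\frac12(\mathbf s+h,\mathcal L(\mathbf s+h)))$, and reflect one binary coordinate. The matrix of $P_r$ between the two halves, identified by the reflection, is positive semidefinite if $P_r$ averages over that coordinate. Otherwise it is zero. Cauchy–Schwarz gives $Z(h)^2\le Z(h^+)Z(h^-)$, where $h^\pm$ are the symmetric extensions of the two halves of $h$. Doing this for every coordinate makes $h$ constant, so $Z(h)\le Z(0)$. Expanding to second order gives
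$$\langle(\mathbf s,\mathcal Lh)^2\rangle'\le(h,\mathcal Lh).$$

For $k\le i<N$, the range of $P_i-P_{i+1}$ has dimension $2^{N-i-1}$. On this range $\mathcal L=2^{k-i-1}R_{i,N}$, where $R_{i,N}=\sum_{i<r\le N}2^{i-r}b_r$. Moreover, $2^{k-N}\|P_i\mathbf s\|^2$ is the mean of $m_I^2$ over the dyadic blocks of size $2^i$. Together with (7.4), this gives, for every dyadic block $I$ of size $2^j$ with $k\le j\le N$,
$$\langle m_I^2\rangle'\ge\theta_n^2-\frac1{\Phi_n}-\sum_{k\le i<j}\frac1{R_{i,N}}. \tag{7.7}$$
If $n'=\infty$, let $N\to\infty$. Then (7.6), (7.7) and GKS give the conclusion of the proposition.

Otherwise take $N=n'$. The inequalities $R_{N-1}>B_{N-1}$ and $R_N\le B_N$ imply $3b_N>B_N\ge R_N$. Hence $b_N\ge\Phi_N/6$, and $R_i\le4R_{i,N}$ for $i<N$. By (7.6) and (7.7),
$$\langle m^2\rangle'\ge\theta_n^2-2/\Phi_n\ge\tfrac{15}{16}. \tag{7.8}$$
The unused half of layer $N$ has Gibbs factor proportional to $e^{-D}$, where $D=\frac14b_N(1-m^2)$. Apply (7.2) in $\mathcal M_N$, bounding the reference mean by (7.8) and GKS. With (7.1),
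$$u_N\le9\exp\big(-\tfrac14b_N(\tfrac7{16}-\tfrac1{16})\big)\le9e^{-\Phi_N/64}\le e^{-c\Phi_N}.$$

It remains to bound $\theta_N$. Reweight the hierarchical model by $e^{\tau m^2}$ with $0\le\tau\le b_N/4$. These ferromagnets are all dominated by $\mathcal M_N$. Since $\partial_\tau\langle m^2\rangle=\operatorname{Var}(m^2)$, there is a value of $\tau$ at which
$$v:=\operatorname{Var}(m^2)\le4/b_N\le1/\Phi_n .$$
At this $\tau$, let $\kappa_a$ be the cluster densities and put $q=\sum_a\kappa_a^2$. Averaging over the cluster signs, as also done in [Bh], gives $\mathbb E\,q=\langle m^2\rangle$ and
$$v=\operatorname{Var}q+2\,\mathbb E\Big(q^2-\sum_a\kappa_a^4\Big)\ge\operatorname{Var}q+\mathbb E(q-\kappa^2)^2 .$$
So $\mathbb E|\kappa^2-\langle m^2\rangle|\le2\sqrt v$. Using $|\sqrt x-\sqrt y|^2\le|x-y|$ and (7.8),
$$\theta_N\ge\mathbb E\,\kappa\ge\sqrt{\theta_n^2-2/\Phi_n}-\sqrt2\,\Phi_n^{-1/4}\ge\theta_n-3\Phi_n^{-1/4}.$$
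This proves the induction step and Proposition 6, and completes the proof of Theorem 1. ∎
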